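# Sharp Rate of Convergence of Phase Field Equations with Singular Free Energies towards their Homogenized Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase field models in porous media are usually solved in upscaled form, and their free energies are often singular. We estimate the upscaling error for the Cahn–Hilliard equation in a smooth bounded domain with perforations of period $\epsilon$. The free energy may be polynomial of any even degree, logarithmic, or of double obstacle type, and the mobility may be anisotropic. For regular initial data the error in $L^2$ is of order $\epsilon$, and this order is exact. The same rate holds in $H^1$ after a change of coordinates. For general data of finite energy we lose only a factor $|\ln\epsilon|^{1/2}$. No regularity of the solutions is assumed. The rates previously known in bounded domains were $\epsilon^{1/4}$ and $\epsilon^{1/2}$, for regular free energies and under regularity hypotheses on the solutions.

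## 1. Introduction

The Cahn–Hilliard equation [8] is the standard diffuse-interface model of a two-phase mixture. In a porous medium it is rarely feasible to resolve the pores, so one solves an upscaled equation instead. We determine the order of the resulting error.

The model rests on the energy density $\lambda^{-1}F(\phi)+\frac\lambda2|\nabla\phi|^2$, where $\phi$ is the order parameter and $\lambda>0$ is the interfacial width. Common choices of $F$ are polynomials of even degree with positive leading coefficient, the Flory–Huggins energy $s\ln s+(1-s)\ln(1-s)+\gamma s(1-s)$, and the double obstacle energy $\gamma s(1-s)$. The last two are set to $+\infty$ outside $[0,1]$. All three belong to the following class.

**Semiconvex Class (SC).** *The function $F:\mathbb R\to\,]-\infty,\infty]$ is lower semicontinuous and bounded below, and $F(s)+\frac\alpha2s^2$ is convex for some $\alpha\ge0$.*

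**(a) Homogeneous domains $\Omega$.** For a constant, symmetric, positive definite mobility $M$, the $H^{-1}$ gradient flow of the energy is
$$\partial_t\phi=\operatorname{div}(M\nabla\mu),\qquad \mu=\lambda^{-1}f(\phi)-\lambda\Delta\phi,\qquad f=F',\tag{1.1}$$
with $n\cdot\nabla\phi=n\cdot M\nabla\mu=0$ on the boundary and $\phi(0)=\psi$. For singular $F$, the derivative $f$ is understood as a subdifferential [6, 14].

**(b) Perforated domains $\Omega^\epsilon$.** Let $\phi^\epsilon$ solve (1.1) in the pore space $\Omega^\epsilon\subset\Omega$, with initial value $\psi|_{\Omega^\epsilon}$. Let $\phi_0$ solve the upscaled equation (2.8) below, which was derived formally in [20]. Qualitative results for related models can be found in [15, 16]. We know of two quantitative results.

- Schmuck and Kalliadasis [19] give the rate $\epsilon^{1/4}$ in $H^1$ for $\phi^\epsilon-\phi_0-\epsilon\phi_1$, where $\phi_1$ is the first corrector term. They take polynomial $F$ and isotropic $M$. They assume that both solutions lie in $C^1(0,T;W^{4,\infty})$ and that the cell correctors are Lipschitz.
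- Chakrabortty [9] obtains $\epsilon^{1/2}$ for the order parameter in $L^2(0,T;L^2)$, for its corrected gradient, and for the chemical potential in a dual norm. He takes $F\in C^2$ of quartic growth and assumes well-prepared data and $H^2$ regularity of the homogenized solution. His rate improves to $\epsilon$ on the torus. He also allows a source term and a Lipschitz outer boundary, which we do not treat.

We prove the rate $\epsilon$ in bounded domains for the whole class (SC), together with a matching lower bound.

Singular energies cause two difficulties. The expansion $\phi_0+\epsilon\phi_1$ may leave the set where $F$ is finite. Moreover, the duality argument that gives the order $\epsilon$ for linear problems [21] would require a linearization of $f$. We therefore compare $\phi^\epsilon(x)$ with an average of $\phi_0$ around the point $X(x)$, where $X$ denotes harmonic coordinates of the pore space. The key step is Lemma 5: this comparison costs only $O(\epsilon^2)$ in relative energy, uniformly over all convex functions.

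Several ingredients come from earlier work. Composition with harmonic coordinates appears in multiscale numerics [4, 17], Neumann boundary correctors in [13], and Steklov averaging in [21, 22]. The field $\Xi$ in Section 4 is the homogenization commutator of [11]. Lemma 3(i) is a large-scale Lipschitz bound in the spirit of [5, 18]. Negative norm estimates are classical for (1.1) and are also used in [9]. Quantitative homogenization of the elliptic obstacle problem is studied in [2].

Section 2 contains the assumptions and Section 3 the results. The corrected approximation is analysed in Section 4, and the theorems are proved in Sections 5 and 6. Section 7 concludes.

## 2. Mathematical preliminaries and notation

Let $d\in\{2,3\}$, and put
$$\delta(x)=\operatorname{dist}(x,\partial\Omega),\qquad \Lambda_r=\{x\in\Omega:\delta(x)<r\},\qquad \Omega(x,r)=\Omega\cap B(x,r).$$
We abbreviate $\Lambda_{C\epsilon}$ by $\Lambda$. Constants $C$ may change from line to line but do not depend on $\epsilon$, which is always sufficiently small.

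The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega^\epsilon)$, and $V=H^1(\Omega^\epsilon)$. The norms of $L^p(\Omega)$ and $W^{m,p}(\Omega)$ are $\|\cdot\|_p$ and $\|\cdot\|_{m,p}$. Repeated indices are summed. For periodic $\chi$ we write $[\chi]=\chi(\cdot/\epsilon)$.

**Assumption A (geometry).** *There is a constant $\kappa\geq 1$ such that the following hold.*

**(A1)** *$\Omega$ is a bounded $C^\infty$ domain, and $\omega\subset\mathbb R^d$ is a connected, $\mathbb Z^d$-periodic open set with Lipschitz boundary. The Lipschitz domain $\Omega^\epsilon\subset\Omega$ coincides with $\epsilon\omega$ in $\Omega\setminus\Lambda_{\kappa\epsilon}$.*

**(A2)** *There is a linear extension operator $P:W^{1,1}(\Omega^\epsilon)\to W^{1,1}(\Omega)$ such that, for $p\in\{1,2\}$, $m\in\{0,1\}$ and all $x$,*
$$\|\nabla^mP\varphi\|_{L^p(\Omega(x,\epsilon))}\le\kappa\|\nabla^m\varphi\|_{L^p(\Omega^\epsilon\cap B(x,\kappa\epsilon))}.$$

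Condition (A2) is a local form of the usual extension property [1]. It holds, for instance, if each cell compactly contains an isolated Lipschitz grain and the grains of incomplete cells are omitted [10]. Apart from (A2), the geometry in the boundary layer is arbitrary, and the solid may touch $\partial\Omega$.

Let $Y^1=\omega\,\cap\,]0,1[^d$ and $\theta=|Y^1|$. By (A2), the Poincaré inequality holds on $\Omega^\epsilon$ with a uniform constant, and
$$\|\varphi\|_{L^6(\Omega^\epsilon)}\le C\|\varphi\|^{1-d/3}\|\varphi\|_V^{d/3}.\tag{2.1}$$
The trace inequality and the Poincaré inequality on each cell give
$$\int_\Lambda|u|+\Big|\int_{\Omega^\epsilon}u-\theta\int_\Omega u\Big|\le C\epsilon\|u\|_{1,1}.\tag{2.2}$$

Let $A\in\{I,M\}$. Suppose that $v\in V$ satisfies $|(A\nabla v,\nabla\varphi)|\le\int_{\Omega^\epsilon}(c|\nabla\varphi|+|\rho||\varphi|)$ for all $\varphi\in V$ vanishing outside $B(x,r)$, where $r\le\operatorname{diam}\Omega$. Moser's iteration [12, Theorem 8.17], with (2.1) as the Sobolev inequality, yields
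$$\operatorname*{ess\,sup}_{\Omega^\epsilon\cap B(x,r/2)}|v|\le C\big(r^{-d/2}\|v\|_{L^2(\Omega^\epsilon\cap B(x,r))}+cr+r^{2-d/2}\|\rho\|\big).\tag{2.3}$$

**Cell problems.** Let $\chi_j$ be periodic, with zero mean on $Y^1$, and solve
$$\int_{Y^1}A(e_j+\nabla\chi_j)\cdot\nabla\varphi=0\quad\text{for all periodic }\varphi.$$
Define $A^0e_j=\int_{Y^1}A(e_j+\nabla\chi_j)$. The tensor $A^0$ is symmetric and positive definite. We call it $D$ when $A=I$ and $M^0$ when $A=M$.

By the De Giorgi–Nash theorem, $\chi_j$ is Hölder continuous. We extend it to a bounded periodic $H^1$ function on $\mathbb R^d$. The flux $q_j=1_\omega A(e_j+\nabla\chi_j)-A^0e_j$ is divergence free and has zero mean. It is therefore the divergence of the skew field $\sigma_j^{kl}=\Delta^{-1}(\partial_kq_j^l-\partial_lq_j^k)$. Caccioppoli's inequality gives $\int_{B(y,r)}|q_j|\le Cr^{d-1+\gamma}$ for $r\le1$ and some $\gamma>0$, so $\sigma_j$ is bounded. Integrating by parts, we get
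$$\Big|\int_\Omega\Theta\,[q_j]\cdot\nabla u\Big|\le C\epsilon\int_\Omega|\nabla\Theta||\nabla u|\tag{2.4}$$
for $u\in H^1(\Omega)$ and Lipschitz $\Theta$ with compact support in $\Omega$.

Let $W_A$ be the space of $u\in W^{2,6}(\Omega)$ with $n\cdot A^0\nabla u=0$ on $\partial\Omega$. Fix $\delta_0>0$ so small that $\delta$ is smooth in $\Lambda_{2\delta_0}$. Hardy's inequality gives
$$\|\delta^{-1}\nabla\delta\cdot A^0\nabla u\|_{L^6(\Lambda_{\delta_0})}\le C\|u\|_{2,6}\qquad(u\in W_A).\tag{2.5}$$

**Assumption B (data).** *The energy $F$ is of class (SC), $\psi\in H^1(\Omega)$, and $F(\psi)\in L^1(\Omega)$. Near the mean value of $\psi$, the function $F$ is finite and $C^{1,1}$.*

We rescale $F$, $M$ and $\mu$ so that $\lambda=1$. We then shift $\phi$ by a constant and subtract an affine function from $F$, which only shifts $\mu$. Thus we may assume that $\int_\Omega\psi=0$ and
$$F(s)=F_c(s)-\tfrac\alpha2s^2,\qquad F_c\text{ convex},\qquad F_c\ge F_c(0)=0,\qquad F_c\in C^{1,1}([-3r_0,3r_0])\tag{2.6}$$
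for some $r_0>0$. With $\beta=\partial F_c$, the microscopic problem is
$$\langle\partial_t\phi^\epsilon,\varphi\rangle+(M\nabla\mu^\epsilon,\nabla\varphi)=0,\qquad(\mu^\epsilon,\varphi)=(\nabla\phi^\epsilon,\nabla\varphi)+(g^\epsilon-\alpha\phi^\epsilon,\varphi)\tag{2.7}$$
for all $\varphi\in V$, where $g^\epsilon\in\beta(\phi^\epsilon)$ almost everywhere. The upscaled problem is
$$\begin{cases}\theta\,\partial_t\phi_0=\operatorname{div}(M^0\nabla\mu_0)&\text{in }\Omega,\\ \mu_0=-\theta^{-1}\operatorname{div}(D\nabla\phi_0)+g_0-\alpha\phi_0,\quad g_0\in\beta(\phi_0)&\text{in }\Omega,\\ n\cdot D\nabla\phi_0=n\cdot M^0\nabla\mu_0=0&\text{on }\partial\Omega,\end{cases}\tag{2.8}$$
with $\phi_0(0)=\psi$.

Both problems are gradient flows of semiconvex functionals in $(H^1)^*$. They have finite energy solutions, with a unique order parameter and with $g\in L^2(0,T;L^2)$; see [7, 14].

We call $\psi$ *regular* if the second line of (2.8) and the condition $n\cdot D\nabla\psi=0$ hold at $t=0$ for some $g_0(0)\in L^2(\Omega)$ and $\mu_0(0)\in H^1(\Omega)$. An example is any $\psi\in H^3(\Omega)$ that satisfies this boundary condition and whose range is a compact subset of an open interval where $F$ is $C^2$. Put
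$$L_\epsilon=1\quad\text{if }\psi\text{ is regular},\qquad L_\epsilon=|\ln\epsilon|^{1/2}\quad\text{otherwise}.$$

For $u\in V^*$ with $\langle u,1\rangle=0$, let $\mathcal Nu$ be the mean-free solution of $(M\nabla\mathcal Nu,\nabla\varphi)=\langle u,\varphi\rangle$. The norm $\|u\|_{-1}=\langle u,\mathcal Nu\rangle^{1/2}$ is uniformly equivalent to $\|u\|_{V^*}$. For mean-free $u\in V$ we have $\|u\|^2\le C\|u\|_{-1}\|\nabla u\|$.

**Lemma 1 (Regularity).** *Let $R_1=1+\|\nabla\mu_0\|_2$ and $R_2=1+\|\partial_t\phi_0\|_{1,2}$. Then*
$$\sup_t\big(\|\phi_0\|_{1,2}^2+tR_1^2\big)+\int_0^T(R_1^2+tR_2^2)\,dt\le C,\qquad\int_{\epsilon^2}^TR_2\,dt\le CL_\epsilon,$$
$$\|\mu_0\|_{1,2}+\|g_0\|_6+\|\phi_0\|_{2,6}\le CR_1,\qquad\|\mu_0\|_{2,6}\le CR_2,\qquad\|g_0\|_\infty\le CR_1^{3/4}R_2^{1/4},$$
$$\sup_t\big(\|\phi^\epsilon\|_V^2+t\|\mu^\epsilon\|_V^2+t\|g^\epsilon\|^2\big)+\int_0^T\big(\|\partial_t\phi^\epsilon\|_{V^*}^2+t\|\partial_t\phi^\epsilon\|_V^2\big)dt\le C.$$
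*Suprema in time are understood as essential suprema.*

*Proof.* We recall the standard argument, which applies to both problems. The energy inequality bounds $\phi$ in $L^\infty(0,T;H^1)$ and $\nabla\mu$ in $L^2(0,T;L^2)$. Moreover, $\|\partial_t\phi\|_{-1}$ is comparable to $\|\nabla\mu\|$.

By monotonicity of $\beta$, a time difference $u=\phi(\cdot+h)-\phi$ satisfies $\frac d{dt}\|u\|_{-1}^2+c\|\nabla u\|^2\le C\|u\|_{-1}^2$. Hence, for almost every $s$,
$$\sup_{t>s}\|\partial_t\phi\|_{-1}^2+\int_s^T\|\nabla\partial_t\phi\|^2dt\le C\|\partial_t\phi(s)\|_{-1}^2.$$
Integration in $s$ gives the weighted bounds. The Cauchy–Schwarz inequality then gives $\int_{\epsilon^2}^TR_2\le C|\ln\epsilon|^{1/2}$. For regular $\psi$ we may take $s=0$ in the upscaled problem [7], so that $R_2\in L^2(0,T)$.

Convexity gives $r_0|g|\le g\phi+C$, and the mean of $\phi$ is $O(\epsilon)$ by (2.2). Testing the equation for $\mu$ with the mean-free part of $\phi$ therefore bounds $\|g\|_{L^1}$, and hence the mean of $\mu$, by $C(1+\|\nabla\mu\|)$.

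Testing with powers of $g$, through the Yosida approximation, gives $\|g\|_{L^p}\le\|\mu+\alpha\phi\|_{L^p}$ for $2\le p\le\infty$. The remaining bounds follow from elliptic regularity in $\Omega$, from $R_1\le CR_2$, and from $\|\mu_0\|_\infty\le C\|\mu_0\|_6^{3/4}\|\mu_0\|_{2,6}^{1/4}$. ∎

## 3. Main results

We extend functions to a fixed neighbourhood $\Omega^+$ of $\overline\Omega$ by even reflection along the conormal:
$$\tilde u(p+sA^0n(p))=u(p-sA^0n(p)),\qquad p\in\partial\Omega,\quad s>0\text{ small}.$$
This extension is bounded on $L^p$ and $W^{1,p}$, and from $W_A$ to $W^{2,6}(\Omega^+)$. It also preserves pointwise relations such as $g\in\beta(u)$. With $Q=\,]-\frac12,\frac12[^d$, the Steklov average is $Su(x)=\int_Qu(x+\epsilon y)\,dy$.

**Definition 1 (Corrected approximation).** The harmonic coordinates $X_j\in V$ are defined by
$$(A\nabla X_j,\nabla\varphi)=\int_\Omega A^0e_j\cdot\nabla P\varphi\quad(\varphi\in V),\qquad\int_\Omega(PX_j-x_j)=0.\tag{3.1}$$
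For $x\in\Omega^\epsilon$ we put $K_Au(x)=(S\tilde u)(X(x))$, and we write $K=K_I$.

The operator $K_A$ is linear and independent of $F$ and $t$. It is well defined by Lemma 3 below. As in [19], let
$$\phi_1=[\chi_j]\partial_j\phi_0,\qquad E^\phi_\epsilon=\phi^\epsilon-\phi_0-\epsilon\phi_1,$$
where $\chi_j$ is the corrector for $A=I$.

**Theorem 1 (Error estimates).** *Under Assumptions A and B,*
$$\sup_{0\le t\le T}\|\phi^\epsilon-\phi_0\|_{V^*}+\|\phi^\epsilon-\phi_0\|_{L^2(0,T;L^2(\Omega^\epsilon))}+\|\phi^\epsilon-K\phi_0\|_{L^2(0,T;V)}\le C\epsilon L_\epsilon.\tag{3.2}$$
*Moreover,*
$$\|E_\epsilon^\phi\|_{L^2(0,T;V)}\le C\epsilon^{1/2},\qquad\|E^\phi_\epsilon(t)\|_V\le C(\epsilon L_\epsilon/t)^{1/2}\quad(0<t\le T).\tag{3.3}$$

**Theorem 2 (Optimality).** *Under the same assumptions,*
$$\liminf_{\epsilon\to0}\epsilon^{-2}\|\phi^\epsilon-\phi_0\|^2_{L^2(0,T;L^2(\Omega^\epsilon))}\ge\int_0^T\!\!\int_\Omega\int_{Y^1}|\chi_j(y)\partial_j\phi_0|^2\,dy\,dx\,dt.$$
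*The right-hand side is positive for every nonconstant $\psi$, unless $\omega$ is invariant under all translations along some line.*

Thus, for every nonconstant regular datum and every such non-cylindrical pore space, the $L^2$ error is exactly of order $\epsilon$. Where $F$ is smooth, we also control the chemical potential and the splitting variables of [19], namely $w^\epsilon=-\Delta\phi^\epsilon$ and $w_0=-\theta^{-1}\operatorname{div}(D\nabla\phi_0)$.

**Theorem 3 (Smooth range).** *Suppose in addition that $F$ is $C^\infty$ on an open interval containing $\phi_0(\overline\Omega\times[s,T])$, where $s>0$. This is automatic for polynomial $F$. Then for every $t_0\in\,]s,T[$,*
$$\sup_{t_0\le t\le T}\Big(\|\phi^\epsilon-K\phi_0\|_V+\|\mu^\epsilon-K_M\mu_0\|_V+\|\phi^\epsilon-\phi_0\|+\|\mu^\epsilon-\mu_0\|+\|w^\epsilon-w_0\|\Big)\le C\epsilon L_\epsilon.$$

**Remark 1.** For regular data and positive times, (3.3) doubles the exponent of [19] for the same error variable. Theorem 3 raises the exponent for $w^\epsilon$ from $1/4$ to $1$. Some singularity at $t=0$ is unavoidable in (3.3), because $E^\phi_\epsilon(0)=-\epsilon\phi_1(0)$ generally has a gradient of order one.

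**Remark 2.** For $M=mI$ we have $M^0=mD$. Then (2.8) is the upscaled equation of [19], with the sign of the fourth-order term and the conormal boundary conditions dictated by the weak formulation. For anisotropic $M$, the effective mobility comes from its own cell problem.

## 4. Analysis of the corrected approximation

Fix $A\in\{I,M\}$ and put
$$a=1_{\Omega^\epsilon},\qquad Z=PX-x,\qquad G=1+|\nabla PX|,\qquad\ell(x)=\ln\Big(2+\frac1{\delta(x)+\epsilon}\Big).$$
The weight $\ell$ is bounded in every $L^p(\Omega^+)$ with $p<\infty$. If $|x-x'|\le C\epsilon\ell(x)$, then $\delta(x')+\epsilon\le C(\delta(x)+\epsilon)^{1/2}$, and hence
$$\ell(x)\le C\ell(x').\tag{4.1}$$
Let $\eta$ be a cut-off function that vanishes on a sufficiently wide layer $\Lambda_{C\epsilon}$, equals one outside $\Lambda_{2C\epsilon}$, and satisfies $|\nabla\eta|\le C/\epsilon$.

**Lemma 2 (Fluxes).** *There are fields $k_j$ supported in $\Lambda$ such that*
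$$|\xi_jk_j|\le C\big(|\nabla\delta\cdot A^0\xi|+\epsilon|\xi|\big)\qquad(\xi\in\mathbb R^d),\tag{4.2}$$
*and such that $J_j=aA\nabla X_j-A^0e_j-k_j$ and $\Xi_j=J_j-A^0\nabla Z_j$ satisfy*
$$\int_\Omega J_j\cdot\nabla\zeta=0,\qquad\Big|\int_\Omega\Xi_j\cdot\Phi\Big|\le C\epsilon\int_\Omega G|\nabla\Phi|+C\int_\Lambda G|\Phi|\tag{4.3}$$
*for all $\zeta\in H^1(\Omega)$ and $\Phi\in H^1(\Omega)^d$.*

*Proof.* By (3.1),
$$\int_\Omega(aA\nabla X_j-A^0e_j)\cdot\nabla\zeta=\int_{\partial\Omega}n\cdot A^0e_j\,(P\zeta-\zeta),$$
where $P\zeta$ means $P(\zeta|_{\Omega^\epsilon})$. If the solid stays away from $\partial\Omega$, this vanishes and we take $k_j=0$.

In general, partition $\partial\Omega$ into pieces $\Gamma_i\subset B(x_i,\epsilon)$ with $x_i\in\partial\Omega$, so that the balls $B(x_i,C\epsilon)$ have bounded overlap. The expression $P\zeta-\zeta$ vanishes for constant $\zeta$. The trace inequality, (A2) and the Poincaré inequality therefore give
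$$\int_{\Gamma_i}|P\zeta-\zeta|\le C\int_{\Omega(x_i,C\epsilon)}|\nabla\zeta|.$$
By the Hahn–Banach theorem, for bounded $b$ we can write $\int_{\Gamma_i}b\,(P\zeta-\zeta)=\int k\cdot\nabla\zeta$, with $k$ supported in $\Omega(x_i,C\epsilon)$ and $|k|\le C\sup|b|$.

Apply this with $b=1$ and with $b=(n-n(x_i))\cdot A^0e_j=O(\epsilon)$, and call the resulting fields $k^i$ and $k^{ij}$. Then
$$k_j=\sum_i\big((n(x_i)\cdot A^0e_j)\,k^i+k^{ij}\big)$$
satisfies (4.2) and the first identity in (4.3).

Next let $\Phi$ be Lipschitz and supported in $\operatorname{supp}\eta$. Taking $\zeta=\epsilon[\chi_l]\Phi_l$ in that identity and using the symmetry of $A$ and $A^0$, we find
$$\int_\Omega\Xi_j\cdot\Phi=\int_\Omega\Phi_l[q_l]\cdot\nabla PX_j+\epsilon\int_\Omega a[\chi_l]A\nabla X_j\cdot\nabla\Phi_l.$$
By (2.4), this is at most $C\epsilon\int G|\nabla\Phi|$ in modulus. For general $\Phi$, split $\Phi=\eta\Phi+(1-\eta)\Phi$, use $|\Xi_j|\le CG$, and conclude by density. ∎

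**Lemma 3 (Harmonic coordinates).**

(i) *For all $x\in\overline\Omega$, $\int_{\Omega(x,\epsilon)}G^2\le C\epsilon^d$.*

(ii) *For almost all $x,x'\in\Omega^\epsilon$,*
$$|Z(x)|\le C\epsilon\ell(x),\qquad|Z(x)-Z(x')|\le C\epsilon\ln(2+|x-x'|/\epsilon).$$

(iii) *For $U\in W^{1,6}(\Omega)$ and $\zeta\in H^1(\Omega)$,*
$$\Big|\int_\Omega U\,J_j\cdot\nabla\zeta\Big|\le C\epsilon\|U\|_{1,6}\|\nabla\zeta\|_2.$$

*Proof. Step 1: an oscillation estimate.* For $\epsilon\le r\le\operatorname{diam}\Omega$ and $x\in\overline\Omega$, set
$$N(r)^2=\sup_{x\in\overline\Omega}r^{-d}\int_{\Omega(x,r)}G^2,\qquad O(x,r)^2=\inf_c\,r^{-d}\int_{\Omega(x,r)}|Z-c|^2.$$
By covering, $\int_{\Omega(x,s)}G^2\le Cs^dN(r)^2$ for $s\ge r$.

Let $\rho$ be supported in $\Omega(x,r)$, with $\int\rho=0$ and $\|\rho\|_2=r^{-d/2}$. Solve $-\operatorname{div}(A^0\nabla z)=\rho$ with zero conormal derivative. The Poincaré inequality, $H^2$ regularity and (2.2) give
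$$\|\nabla z\|_2\le Cr^{1-d/2},\qquad\|\nabla z\|_{1,2}\le Cr^{-d/2},\qquad\int_\Lambda|\nabla z|^2\le C\epsilon r^{1-d}.$$

For $s=|y-x|\ge C_0r$, with $C_0$ large, we also have
$$|\nabla z(y)|+s|\nabla^2z(y)|\le Crs^{-d}.\tag{4.4}$$
To see this, let $H$ be supported in $\Omega(y,s/2)$, and solve $\int A^0\nabla z'\cdot\nabla\zeta=\int H\cdot\nabla\zeta$ for all $\zeta\in H^1(\Omega)$. Local regularity for the homogeneous Neumann problem gives $|\nabla z'|\le Cs^{-d/2}\|H\|_2$ on $\Omega(x,s/4)$. Hence $|\int H\cdot\nabla z|=|\int\rho z'|\le Crs^{-d/2}\|H\|_2$. This bounds $\nabla z$ in $L^2(\Omega(y,s/2))$, and local regularity for $z$ gives (4.4).

The first identity in (4.3) yields $\int Z_j\rho=-\int\Xi_j\cdot\nabla z$. We apply the inequality in (4.3), split $\Omega$ into $\Omega(x,C_0r)$ and dyadic shells, and use $|\Lambda\cap B(x,s)|\le C\epsilon s^{d-1}$. Taking the supremum over $\rho$, we obtain
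$$O(x,r)\le C\epsilon N(r)+C\sum_{s=2^iC_0r,\ i\ge0}\frac rs\Big(\epsilon s^{1-d}\int_{\Lambda\cap B(x,s)}G^2\Big)^{1/2}.\tag{4.5}$$
In particular, $O(x,r)\le C(\epsilon r)^{1/2}N(r)$.

*Step 2: proof of (i).* By (3.1) and (A2) with $p=1$,
$$|(A\nabla Z_j,\nabla\varphi)|\le C\int_{\Omega^\epsilon}|\nabla\varphi|\qquad(\varphi\in V).\tag{4.6}$$
Caccioppoli's inequality and (A2) then give, for $r\ge C\epsilon$,
$$N(r)\le CN(r/4)\le C+Cr^{-1}\sup_xO(x,r)\le C+C(\epsilon/r)^{1/2}N(r).$$
Take $r=R\epsilon$ with $R$ large and fixed, and absorb the last term. Then $N(\epsilon)\le R^{d/2}N(R\epsilon)\le C$.

*Step 3: proof of (ii).* By (i), $\int_{\Lambda\cap B(x,s)}G^2\le C\epsilon s^{d-1}$. Hence (4.5) improves to $O(x,r)\le C\epsilon$ for all $r\ge\epsilon$.

Let $\bar Z(x,r)$ be the mean of $Z$ over $\Omega(x,r)$. Comparing means over dyadic balls and using $\int_\Omega Z=0$, we get
$$|\bar Z(x,r)|\le C\epsilon\ln(2+1/r),\qquad|\bar Z(x,2\epsilon)-\bar Z(x',2\epsilon)|\le C\epsilon\ln(2+|x-x'|/\epsilon).$$
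By (4.6) and (2.3), $|Z-\bar Z(x,2\epsilon)|\le C\epsilon$ on $\Omega^\epsilon\cap B(x,\epsilon)$. This proves the second bound in (ii), and the first one in $\Lambda$.

If $\delta(x)\ge C\epsilon$, then $Z_j-\epsilon[\chi_j]$ solves the homogeneous equation in $\Omega^\epsilon\cap B(x,\delta(x)/2)$. By (2.3), $|Z-\bar Z(x,\delta(x)/2)|\le C\epsilon$ on the ball of half that radius. This proves the first bound outside $\Lambda$.

*Step 4: proof of (iii).* Extend $\Phi\in W^{1,3/2}(\Omega)^d$ boundedly to $\mathbb R^d$. By (i), $S(G1_\Omega)\le C$. Thus (4.3) and the layer estimate in (2.2), applied on both sides of $\partial\Omega$, give $|\int\Xi_j\cdot S\Phi|\le C\epsilon\|\Phi\|_{1,3/2}$.

Cover $\Omega$ by $O(\epsilon^{-d})$ disjoint cubes $Q_i$ of side $\epsilon$. By (i) and the Sobolev–Poincaré inequality,
$$\int_\Omega G|\Phi-S\Phi|\le C\sum_i\epsilon^{1+d/3}\|\nabla\Phi\|_{L^{3/2}(3Q_i)}\le C\epsilon\|\Phi\|_{1,3/2}.$$
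Consequently, $|\int\Xi_j\cdot\Phi|\le C\epsilon\|\Phi\|_{1,3/2}$.

Now solve a Neumann problem to write $\Phi=\nabla p+\Phi_0$, where $A^0\Phi_0$ is orthogonal to all gradients. Elliptic regularity gives $\|\Phi_0\|_{1,3/2}\le C\|\Phi\|_{1,3/2}$. Since $\int J_j\cdot\Phi=\int J_j\cdot\Phi_0=\int\Xi_j\cdot\Phi_0$, we obtain
$$\Big|\int_\Omega J_j\cdot\Phi\Big|\le C\epsilon\|\Phi\|_{1,3/2}.\tag{4.7}$$

Finally, subtract the mean from $\zeta$ and extend $U$ and $\zeta$ with compact support. By density we may assume that they are smooth. The Helmholtz decomposition on $\mathbb R^d$ gives $U\nabla\zeta=\nabla p+\Phi$, where the Calderón–Zygmund estimate yields
$$\|\nabla\Phi\|_{L^{3/2}}\le C\|\nabla U\wedge\nabla\zeta\|_{L^{3/2}}\le C\|U\|_{1,6}\|\nabla\zeta\|_2.$$
The field $J_j$ annihilates $\nabla p$ and constant vectors. Hence (4.7), applied to $\Phi$ minus its mean over $\Omega$, proves (iii). ∎

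**Lemma 4 (Approximation and consistency).** *We have*
$$\|K_Au\|_V\le C\|u\|_{1,2},\qquad\|K_Au-u\|_{L^{6/5}(\Omega^\epsilon)}\le C\epsilon\|u\|_{1,2},\qquad\|K_Au-u\|\le C\epsilon\|u\|_{1,6}.\tag{4.8}$$
*For $u\in W_A$ and $\varphi\in V$,*
$$\Big|(A\nabla K_Au,\nabla\varphi)-\int_\Omega A^0\nabla u\cdot\nabla P\varphi\Big|\le C\epsilon\|u\|_{2,6}\|\nabla\varphi\|,\tag{4.9}$$
$$\|K_Au-u-\epsilon[\chi_j]\partial_ju\|_V\le C\epsilon^{1/2}\|u\|_{2,6}.\tag{4.10}$$

*Proof.* By Lemma 3(ii), each set $\{x:X(x)\in y+\epsilon Q\}$ has essential diameter at most $C\epsilon$. By Lemma 3(i), the integral of $G^2$ over such a set is at most $C\epsilon^d$. Since $\nabla K_Au=(S\partial_j\tilde u)(X)\nabla X_j$, Jensen's inequality and Fubini's theorem give the first bound in (4.8).

Let $\mathcal H$ be the Hardy–Littlewood maximal operator, acting on functions extended by zero outside $\Omega^+$. Since $X(x)+\epsilon Q\subset B(x,C\epsilon\ell(x))$, we have
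$$|K_Au-u|\le C\epsilon\,\ell^{d+1}\mathcal H(|\nabla\tilde u|)\quad\text{almost everywhere}.$$
Hölder's inequality gives the other two bounds.

For $u\in W_A$, write $\nabla K_Au=\partial_ju\,\nabla X_j+r$. If $x$ and $x'$ lie in the same cube $Q_i$, Morrey's inequality with exponent $4>d$ gives
$$|(S\nabla\tilde u)(X(x))-\nabla u(x)|\le C\epsilon\,\ell(x')\big(\mathcal H(|\nabla^2\tilde u|^4)(x')\big)^{1/4}.$$
Using Lemma 3(i) on each cube, we obtain
$$\|r\|^2\le C\epsilon^2\int_{\Omega^+}\ell^2\big(\mathcal H(|\nabla^2\tilde u|^4)\big)^{1/2}\le C\epsilon^2\|u\|_{2,6}^2.$$
The difference in (4.9) equals
$$(Ar,\nabla\varphi)+\int_\Omega\partial_ju\,(J_j+k_j)\cdot\nabla P\varphi.$$
Lemma 3(iii) bounds the term with $J_j$. By (4.2) and (2.5), $\|\partial_ju\,k_j\|_2\le C\epsilon\|u\|_{2,6}$. This proves (4.9).

For (4.10), observe that
$$(A\nabla(Z_j-\epsilon[\chi_j]),\nabla\varphi)=\int_\Omega\big(A^0e_j-aA(e_j+[\nabla\chi_j])\big)\cdot\nabla P\varphi.$$
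The field in brackets differs from $-\eta[q_j]$ only in $\Lambda$, and the difference has $L^2$ norm at most $C\epsilon^{1/2}$. By (2.4) with $\Theta=\eta$, we get $\|\nabla(Z_j-\epsilon[\chi_j])\|\le C\epsilon^{1/2}$. The gradient of the function in (4.10) is
$$r+\partial_ju\,\nabla(Z_j-\epsilon[\chi_j])-\epsilon[\chi_j]\nabla\partial_ju,$$
and $\|\nabla u\|_\infty\le C\|u\|_{2,6}$. Together with (4.8), this proves (4.10). ∎

From now on the reflection is the one for $A=I$, except within $K_M$. Given $u$ and $g\in\beta(u)$, define the relative energy
$$\mathcal B(s;x)=F_c(s)-F_c(\tilde u(x))-\tilde g(x)(s-\tilde u(x))\ge0.$$

**Lemma 5 (Relative energy).** *Let $u\in W_I$ and $g\in L^6(\Omega)$, with $g\in\beta(u)$ almost everywhere. Then*
$$\int_{\Omega^\epsilon}\int_Q\mathcal B\big(Ku(x);x+\epsilon y\big)\,dy\,dx\le C\epsilon^2\big(\|u\|_{2,6}+\|g\|_6\big)^2,\tag{4.11}$$
*with $C$ independent of $F_c$.*

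*Proof.* Suppose first that $\beta$ is Lipschitz. The function $\mathcal B(\cdot;x)$ is convex. By Jensen's inequality, Lemma 3(ii) and (4.1), the left-hand side of (4.11) is at most
$$\epsilon^{-d}\int_{\{\operatorname{dist}(x,\Omega)<d\epsilon\}}\int_{|h|\le C\epsilon\ell(x)}\mathcal B(\tilde u(x+h);x)\,dh\,dx.$$

Put $U(t)=\tilde u(x+th)$. Taylor's formula for $F_c(U)$ and for $U$ gives, for almost all $(x,h)$,
$$\mathcal B(U(1);x)=\int_0^1(1-t)\Big(\beta'(U)U'^2+\big(\beta(U)-\tilde g(x)\big)U''\Big)dt.$$
Let $\nu=\beta'(\tilde u)|\nabla\tilde u|^2\ge0$. Then
$$\mathcal B(U(1);x)\le|h|^2\Big(\tilde g(x)^2+\int_0^1\big(\nu+\tilde g^2+|\nabla^2\tilde u|^2\big)(x+th)\,dt\Big).$$
Substitute $x'=x+th$, use (4.1), and reflect the exterior part back into $\Omega$. This bounds the left-hand side of (4.11) by
$$C\epsilon^2\int_\Omega\ell^{d+2}\nu+C\epsilon^2\big(\|u\|_{2,6}+\|g\|_6\big)^2.$$

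It remains to bound the weighted integral of $\nu$ without using the size of $\beta'$. Let $\varpi=(\min(\delta,\delta_0)+\epsilon)^{-1/2}$. Then $\ell^{d+2}\le C\varpi$, $\|\varpi\|_{3/2}\le C$, and $\nu\le C\,\nabla g\cdot D\nabla u$ in $\Omega$. Integration by parts and (2.5) give
$$\int_\Omega\varpi\,\nabla g\cdot D\nabla u=-\int_\Omega g\big(\varpi\operatorname{div}(D\nabla u)+\nabla\varpi\cdot D\nabla u\big)\le C\|g\|_6\|u\|_{2,6}.$$
This proves (4.11) for Lipschitz $\beta$.

For general $\beta$, let $F_\tau\le F_c$ be the Moreau–Yosida approximation and $\beta_\tau=F_\tau'$. Let $u_\tau\in W_I$ solve
$$-\operatorname{div}(D\nabla u_\tau)+u_\tau+g_\tau=-\operatorname{div}(D\nabla u)+u+g,\qquad g_\tau=\beta_\tau(u_\tau).$$
Testing with $g_\tau^5$ and using elliptic regularity, we get
$$\|u_\tau\|_{2,6}+\|g_\tau\|_6\le C(\|u\|_{2,6}+\|g\|_6).$$
By compactness, maximal monotonicity and uniqueness, $u_\tau\to u$ uniformly and $g_\tau\rightharpoonup g$ in $L^6$.

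By convexity, the integrand of (4.11) for $(F_\tau,u_\tau,g_\tau)$ is at least
$$F_\tau(Ku_\tau(x))-F_c(\tilde u(x'))-\tilde g_\tau(x')\big(Ku_\tau(x)-\tilde u(x')\big),\qquad x'=x+\epsilon y.$$
Here $F_c(u)$ is integrable because $0\le F_c(u)\le gu$. Moreover, $F_\tau\ge0$ and $\liminf F_\tau(s_\tau)\ge F_c(s)$ whenever $s_\tau\to s$. Fatou's lemma completes the proof. ∎

## 5. Proof of Theorem 1

*Step 1: correction of the mass.* The comparison function must have exactly the mass of $\phi^\epsilon$. Adding a constant could violate a constraint, so we adjust the mass only where $F_c$ is regular.

Fix $0\le b\in C_c^\infty(]-r_0,r_0[)$ with $b(0)>0$. A mean-free $H^1(\Omega)$ function cannot avoid a neighbourhood of $0$ almost everywhere. Since $\phi_0(t)$ is bounded in $H^1(\Omega)$, compactness gives $\inf_t\int_\Omega b(\phi_0)>0$. By (4.8) and (2.2), $\int_{\Omega^\epsilon}b(K\phi_0)\ge c_0>0$. Define
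$$v=K\phi_0+c(t)\,b(K\phi_0),\qquad c(t)=\frac{\int_{\Omega^\epsilon}(\psi-K\phi_0)}{\int_{\Omega^\epsilon}b(K\phi_0)}.$$
Then $e=\phi^\epsilon-v$ is mean free.

The functions $\psi$, $\phi_0$ and $\partial_t\phi_0$ have zero mean on $\Omega$. Hence (2.2) and (4.8) give $|c|\le C\epsilon$ and $|c'|\le C\epsilon R_2$. Since $L^{6/5}(\Omega^\epsilon)\subset V^*$ uniformly, it follows that
$$\|v-K\phi_0\|_V+\|v-\phi_0\|_{V^*}\le C\epsilon,\qquad\|\partial_t(v-\phi_0)\|_{V^*}\le C\epsilon R_2.\tag{5.1}$$

Let $\mathcal B$ refer to $(\phi_0,g_0)$. We claim that
$$\int_{\Omega^\epsilon}\int_Q\mathcal B(v(x);x+\epsilon y)\,dy\,dx\le C\epsilon^2R_1^2.\tag{5.2}$$
Write $s=K\phi_0(x)$ and $x'=x+\epsilon y$. If $b(s)=0$, then $v(x)=s$. Otherwise (2.6) gives
$$\mathcal B(v(x);x')\le\mathcal B(s;x')+C|c|\,|\beta(s)-\tilde g_0(x')|+Cc^2.$$
In that case we also have
$$|\beta(s)-\tilde g_0(x')|\le C(1+|\tilde g_0(x')|)\,|s-\tilde\phi_0(x')|.$$
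Indeed, if $|\tilde\phi_0(x')|<2r_0$, this is the Lipschitz bound for $\beta$. If not, then $|s-\tilde\phi_0(x')|\ge r_0$, and the bound is immediate.

By (4.8), $s-\tilde\phi_0(x')$ is $O(\epsilon)$ in $L^{6/5}(\Omega^\epsilon\times Q)$. Since $\|g_0\|_6\le CR_1$, Lemma 5 proves (5.2).

*Step 2: the error equation.* Let $z=\mathcal Ne$. Test the two equations in (2.7) with $z$ and $e$, respectively. This gives
$$\tfrac12\tfrac d{dt}\|e\|_{-1}^2+\|\nabla e\|^2-\alpha\|e\|^2=-(\partial_tv,z)-(\nabla v,\nabla e)+\alpha(v,e)-(g^\epsilon,e).\tag{5.3}$$
We write $\approx$ for equality up to an error bounded by $C\epsilon(R_1\|\nabla e\|+R_2\|e\|_{-1})$. By (5.1), (2.2), (2.8) and Lemmas 1 and 4,
$$\begin{aligned}
(\partial_tv,z)&\approx\theta\int_\Omega\partial_t\phi_0\,Pz=-\int_\Omega M^0\nabla\mu_0\cdot\nabla Pz\\
&\approx-(M\nabla K_M\mu_0,\nabla z)=-(K_M\mu_0,e)\approx-\theta\int_\Omega\mu_0\,Pe,\\
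(\nabla v,\nabla e)&\approx\int_\Omega D\nabla\phi_0\cdot\nabla Pe=\theta\int_\Omega(\mu_0-g_0+\alpha\phi_0)\,Pe,\\
(v,e)&\approx\theta\int_\Omega\phi_0\,Pe.
\end{aligned}$$
The right-hand side of (5.3) is therefore $\approx\theta\int_\Omega g_0\,Pe-(g^\epsilon,e)$.

*Step 3: the singular term.* The function $g_0$ need not be weakly differentiable, so (2.2) does not apply to it. We use instead the identity $(S\tilde g_0,e)=\int\tilde g_0\,S(aPe)$.

In $\Omega\setminus\Lambda$ we have $Sa=\theta$. There $|S(aPe)-\theta Pe|\le\int_Q|Pe(\cdot+\epsilon y)-Pe|\,dy$, which has $L^2$ norm at most $C\epsilon\|\nabla e\|$. Hence
$$\Big|(S\tilde g_0,e)-\theta\int_\Omega g_0\,Pe\Big|\le C\epsilon\|g_0\|_2\|\nabla e\|+C\|g_0\|_\infty\int_\Lambda|Pe|.$$
Applying (2.2) to $(Pe)^2$ and using (A2), we get
$$\int_\Lambda|Pe|\le C\epsilon\|e\|^{1/2}\|\nabla e\|^{1/2}\le C\epsilon\|e\|_{-1}^{1/4}\|\nabla e\|^{3/4}.$$
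Since $\|g_0\|_\infty\le CR_1^{3/4}R_2^{1/4}$, Young's inequality gives $\theta\int_\Omega g_0\,Pe\approx(S\tilde g_0,e)$.

For $x'=x+\epsilon y$, two applications of convexity give
$$g^\epsilon(x)e(x)\ge F_c(\phi^\epsilon(x))-F_c(v(x))\ge\tilde g_0(x')e(x)-\mathcal B(v(x);x').$$
We integrate over $y\in Q$ and $x\in\Omega^\epsilon$ and use (5.2). The result is
$$(S\tilde g_0-g^\epsilon,e)\le C\epsilon^2R_1^2.$$

*Step 4: proof of (3.2).* Insert these bounds into (5.3) and use $\|e\|^2\le C\|e\|_{-1}\|\nabla e\|$. This gives
$$\tfrac d{dt}\|e\|_{-1}^2+\|\nabla e\|^2\le C\|e\|_{-1}^2+C\epsilon^2R_1^2+C\epsilon R_2\|e\|_{-1}.\tag{5.4}$$

For $t\le\epsilon^2$, Lemma 1 shows that each solution stays within distance $C\epsilon$ of $\psi$ in the dual of $H^1$ of its own domain. By (2.2), $\|\phi^\epsilon-\phi_0\|_{V^*}\le C\epsilon$ for these times. Hence $\|e(\epsilon^2)\|_{-1}\le C\epsilon$ by (5.1). Also $\int_0^{\epsilon^2}\|e\|_V^2\le C\epsilon^2$, because $e$ is bounded in $V$.

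Gronwall's inequality on $[\epsilon^2,T]$ and Lemma 1 now give
$$\sup_t\|e\|_{-1}^2+\int_0^T\|\nabla e\|^2dt\le C\epsilon^2+C\epsilon L_\epsilon\sup_t\|e\|_{-1}.$$
The left-hand side is therefore at most $C\epsilon^2L_\epsilon^2$. Together with (5.1) and (4.8), this proves (3.2).

*Step 5: proof of (3.3).* The first bound follows from (3.2) and (4.10).

For the second, put $\hat e=\phi^\epsilon-K\phi_0$. By Lemma 1 and (4.8), $\|\partial_t\hat e\|_{L^2(t/2,t;V)}\le Ct^{-1/2}$. Hence
$$\|\hat e(t)\|_V^2\le\frac2t\|\hat e\|^2_{L^2(t/2,t;V)}+2\|\hat e\|_{L^2(t/2,t;V)}\|\partial_t\hat e\|_{L^2(t/2,t;V)}\le\frac{C\epsilon L_\epsilon}t.$$
Finally, apply (4.10), noting that $\|\phi_0(t)\|_{2,6}\le Ct^{-1/2}$ for every $t>0$ by weak lower semicontinuity. ∎

## 6. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* We may assume that the lower limit is finite, and we pass to a sequence that realizes it. The functions $U^\epsilon=\epsilon^{-1}(\phi^\epsilon-\phi_0)$, extended by zero, are then bounded in $L^2$. A subsequence two-scale converges [3] to some $U(t,x,y)$.

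By (3.3), $\epsilon\nabla U^\epsilon-[\nabla\chi_j]\partial_j\phi_0\to0$ in $L^2(0,T;L^2(\Omega^\epsilon))$. Hence $\nabla_yU=\nabla\chi_j\,\partial_j\phi_0$ for $y\in\omega$. Since $\omega$ is connected,
$$U=\chi_j\partial_j\phi_0+c(t,x)\quad\text{for }y\in\omega.$$
The two summands are orthogonal in $L^2(Y^1)$. Lower semicontinuity of the norm under two-scale convergence gives the asserted inequality.

If $\xi_j\chi_j=0$ on $Y^1$ for some $\xi\ne0$, the cell problem shows that $\xi\cdot\nabla1_\omega=0$. Then $\omega$ is invariant under translations along $\xi$. In all other cases the integral over $Y^1$ dominates a positive multiple of $|\nabla\phi_0|^2$. If $\psi$ is nonconstant, so is $\phi_0(t)$ for small $t$, and the right-hand side is positive. ∎

*Proof of Theorem 3.* Fix $s<s_1<t_0$ and work on $[s_1,T]$. By parabolic regularity for (2.8), $\phi_0$ and $\mu_0$ are smooth on $\overline\Omega\times[s_1,T]$.

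We first show that $\phi^\epsilon$ also stays where $F$ is smooth. By Lemma 1, $\|w^\epsilon\|\le C$. Applying (2.3) to $\phi^\epsilon(\cdot,t)-\phi_0(x,t)$ gives
$$\operatorname*{ess\,sup}_{\Omega^\epsilon\cap B(x,r/2)}|\phi^\epsilon-\phi_0(x,t)|\le C\big(r^{-d/2}\|\phi^\epsilon-\phi_0\|+r^{1/2}\big),\qquad r\le\min(1,\operatorname{diam}\Omega).$$
By (3.3), $\|\phi^\epsilon-\phi_0\|\to0$ uniformly in $t$. Letting first $\epsilon$ and then $r$ tend to zero shows that $\phi^\epsilon-\phi_0\to0$ uniformly. For small $\epsilon$ we may therefore treat $f$ as smooth with bounded derivatives.

Now set $v=K\phi_0+c(t)$, where $c(t)$ is chosen so that $e=\phi^\epsilon-v$ is mean free. By (2.2) and (4.8), $|c|+|c'|+|c''|\le C\epsilon$. Put $m=\mu^\epsilon-K_M\mu_0$ and $\Theta=f(\phi^\epsilon)-f(\phi_0)$, and denote time derivatives by dots. For $\varphi\in V$,
$$(\dot e,\varphi)+(M\nabla m,\nabla\varphi)=\langle r_1,\varphi\rangle,\qquad(m,\varphi)=(\nabla e,\nabla\varphi)+(\Theta,\varphi)+\langle r_2,\varphi\rangle,\tag{6.1}$$
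where
$$\begin{aligned}\langle r_1,\varphi\rangle&=-(\dot v,\varphi)-(M\nabla K_M\mu_0,\nabla\varphi),\\ \langle r_2,\varphi\rangle&=(\nabla K\phi_0,\nabla\varphi)+(f(\phi_0)-K_M\mu_0,\varphi).\end{aligned}$$
Lemma 4 and (2.2), applied to (2.8) and to its time derivative, give $\|r_i\|_{V^*}+\|\dot r_i\|_{V^*}\le C\epsilon$.

Put $Y=\|e\|_V+\epsilon$. By Theorem 1, $\int_{s_1}^TY^2\le C\epsilon^2L_\epsilon^2$. We have $\|\Theta\|\le CY$. The identity
$$\dot\Theta=f'(\phi^\epsilon)(\dot e+\dot v-\dot\phi_0)+\big(f'(\phi^\epsilon)-f'(\phi_0)\big)\dot\phi_0$$
shows that $\|\dot\Theta\|\le C(\|\dot e\|+Y)$.

Eliminating $m$ from (6.1), we obtain for mean-free $\varphi$
$$(\mathcal N\dot e,\varphi)+(\nabla e,\nabla\varphi)+(\Theta,\varphi)=\langle r_1,\mathcal N\varphi\rangle-\langle r_2,\varphi\rangle.\tag{6.2}$$
The choice $\varphi=\dot e$ gives
$$\|\dot e\|_{-1}^2\le CY\|\nabla\dot e\|.\tag{6.3}$$

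Since $e\in H^1(s_1,T;V)$, we may differentiate (6.2) in time and test with $\dot e$. The Lions–Magenes lemma yields
$$\tfrac d{dt}\|\dot e\|_{-1}^2+\|\nabla\dot e\|^2\le C\|\dot e\|_{-1}^2+CY^2.$$
Multiply by $\tau^2$, where $\tau=t-s_1$. By (6.3), the terms of size $C\tau\|\dot e\|_{-1}^2$ are at most $\frac12\tau^2\|\nabla\dot e\|^2+CY^2$. Integration gives
$$\sup_{t_0\le t\le T}\|\dot e\|_{-1}+\|\dot e\|_{L^2(t_0,T;V)}\le C\epsilon L_\epsilon.$$
Together with the bound on $e$ in $L^2(t_0,T;V)$, this gives $\sup_{[t_0,T]}\|e\|_V\le C\epsilon L_\epsilon$.

The first equation in (6.1) now bounds $\|\nabla m\|$ by $C\epsilon L_\epsilon$. The second, with $\varphi=1$, gives the same bound for the mean of $m$. The uncorrected estimates follow from (4.8) and from $w^\epsilon-w_0=\mu^\epsilon-\mu_0-\Theta$. ∎

## 7. Conclusions

For regular initial data, the upscaled Cahn–Hilliard equation has an error of order $\epsilon$ in smooth bounded porous domains, and this order cannot be improved. Neither the boundary layer nor a singular free energy lowers the rate. The same accuracy holds in $H^1$ once $\phi_0$ is composed with harmonic coordinates, which depend only on the medium.

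Three questions remain open.

(i) Is the factor $|\ln\epsilon|^{1/2}$ necessary for data that only have finite energy?

(ii) For singular $F$, does the chemical potential converge at the rate $\epsilon$ when $\phi_0$ reaches the pure phases? Theorem 3 does not cover this case.

(iii) Our constants depend on $T$ and $\lambda$ through Gronwall's inequality. Estimates for long times or thin interfaces would need stability information on the upscaled flow.

## References

1. E. Acerbi, V. Chiadò Piat, G. Dal Maso and D. Percivale, *An extension theorem from connected sets, and homogenization in general periodic domains*, Nonlinear Anal. 18 (1992).
2. G. Aleksanyan and T. Kuusi, *Quantitative homogenization for the obstacle problem and its free boundary*, arXiv:2112.10879.
3. G. Allaire, *Homogenization and two-scale convergence*, SIAM J. Math. Anal. 23 (1992).
4. G. Allaire and R. Brizzi, *A multiscale finite element method for numerical homogenization*, Multiscale Model. Simul. 4 (2005).
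5. M. Avellaneda and F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987).
6. J. F. Blowey and C. M. Elliott, *The Cahn–Hilliard gradient theory for phase separation with non-smooth free energy. Part I*, European J. Appl. Math. 2 (1991).
7. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
8. J. W. Cahn and J. E. Hilliard, *Free energy of a nonuniform system. I*, J. Chem. Phys. 28 (1958).
9. A. Chakrabortty, *Quantitative homogenization of a Cahn–Hilliard system with source term in periodically perforated domains*, arXiv:2606.29618.
10. D. Cioranescu and J. Saint Jean Paulin, *Homogenization in open sets with holes*, J. Math. Anal. Appl. 71 (1979).
11. M. Duerinckx, A. Gloria and F. Otto, *The structure of fluctuations in stochastic homogenization*, Comm. Math. Phys. 377 (2020).
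12. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
13. C. E. Kenig, F. Lin and Z. Shen, *Periodic homogenization of Green and Neumann functions*, Comm. Pure Appl. Math. 67 (2014).
14. N. Kenmochi, M. Niezgódka and I. Pawłow, *Subdifferential operator approach to the Cahn–Hilliard equation with constraint*, J. Differential Equations 117 (1995).
15. N. Lakhmara and H. S. Mahato, *A micro-scale diffused interface model with Flory–Huggins logarithmic potential in a porous medium*, arXiv:2304.01527.
16. M. Liero and S. Reichelt, *Homogenization of Cahn–Hilliard-type equations via evolutionary Γ-convergence*, NoDEA 25 (2018).
17. H. Owhadi and L. Zhang, *Metric-based upscaling*, Comm. Pure Appl. Math. 60 (2007).
18. B. C. Russell, *Homogenization in perforated domains and interior Lipschitz estimates*, arXiv:1704.03398.
19. M. Schmuck and S. Kalliadasis, *Rate of convergence of general phase field equations towards their homogenized limit*, arXiv:1702.08292.
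20. M. Schmuck, M. Pradas, G. A. Pavliotis and S. Kalliadasis, *Upscaled phase-field models for interfacial dynamics in strongly heterogeneous domains*, Proc. R. Soc. A 468 (2012).
21. T. A. Suslina, *Homogenization of the Neumann problem for elliptic systems with periodic coefficients*, SIAM J. Math. Anal. 45 (2013).
22. V. V. Zhikov and S. E. Pastukhova, *Operator estimates in homogenization theory*, Russian Math. Surveys 71 (2016).
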